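\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathscr{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\df@}{}
\newcommand{\gap}[1]{\langle #1\rangle}

\begin{document}
\title[Generalized exponents for $\theta$-groups]
{Flagged tableaux and generalized exponents for Vinberg $\theta$-groups of classical type}
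\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a subtraction-free formula for the graded multiplicities in the harmonic polynomials of a Vinberg $\theta$-group of classical type. The automorphism $\theta$ may be inner or outer and of any order, and no stable range is assumed. The formula counts tuples of tableaux, with flag conditions on those attached to orthogonal and symplectic factors. It remains valid under arbitrary rank conditions on the arrows of the underlying quiver.
\end{abstract}

\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra, and let $\theta$ be an automorphism of $\g$ of finite order $m$. Fix a primitive $m$-th root of unity $\zeta$, and write $\g_i$ for the $\zeta^i$-eigenspace of $\theta$. A connected group $G_0$ with Lie algebra $\g_0$ acts on $\g_1$, and the pair $(G_0,\g_1)$ is called a $\theta$-group. Vinberg \cite{Vi} proved that
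\[
\C[\g_1]=\C[\g_1]^{G_0}\otimes \mathcal H,
\]
where $\mathcal H=\bigoplus_d\mathcal H^d$ is the space of harmonic polynomials. The $G_0$-module structure of $\C[\g_1]$ is therefore determined by the polynomials
\begin{equation}\label{eq:E}
E_\nu(t)=\sum_{d\ge 0}\dim\Hom_{G_0}(V^\nu,\mathcal H^d)\,t^d,
\end{equation}
where $V^\nu$ runs over the irreducible $G_0$-modules. We consider the problem of computing \eqref{eq:E} without subtraction.

For $m=1$, the polynomial \eqref{eq:E} records Kostant's generalized exponents \cite{Ko}, and it is a Kostka--Foulkes polynomial by \cite{He}. Formulas in terms of crystals are due to Lascoux, Leclerc and Thibon \cite{LLT} in type $A$, to Lecouvey and Lenart \cite{LL} in type $C$, and to Jang and Kwon \cite{JK} in types $B$ and $D$. For $m=2$ we are in the setting of Kostant and Rallis \cite{KR}. The classical symmetric pairs were treated in a stable range in \cite{HTW}. Frohmader \cite{Fr} obtained formulas in all ranks for $({\rm GL}_n,{\rm O}_n)$ and $({\rm GL}_{2n},{\rm Sp}_{2n})$; see also \cite{FW}.

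Much less is known for $m\geq 3$. Wallach \cite{Wa} determined the ungraded multiplicity $E_\nu(1)$. For an inner automorphism of $\mathfrak{sl}_N$, the space $\g_1$ consists of representations of a cyclic quiver. Heaton \cite{Hea} found $E_\nu(t)$ when every vertex has dimension two, and Frohmader and Heaton \cite{FH} gave a tableau formula for the stable multiplicities. Recently, Krylov and Wang \cite{KW} proved a formula of Hesselink type for a class of representations which includes cyclic quivers. As far as we know, no positive formula has been given for a general dimension vector, or for the other families of classical $\theta$-groups with $m\ge 3$.

In this paper we solve the problem for every $\theta$-group of {\em classical type}. By this we mean that $\g$ is $\mathfrak{sl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$ and that $\theta^2$ is inner; the second condition excludes only triality. The exceptional Lie algebras are not treated.

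The answer is easiest to state for a cyclic quiver. Here $\g_1=\bigoplus_{i\in\Z/m}\Hom(V_i,V_{i+1})$ with $\dim V_i=n_i$, and $\nu=(\nu^1,\dots,\nu^m)$, where $\nu^i$ is a dominant weight of ${\rm GL}_{n_i}$ with crystal $B(\nu^i)$. For $\bT=(T_1,\dots,T_m)\in B(\nu^1)\times\dots\times B(\nu^m)$, put
\begin{align*}
\gamma^i&=\wt T_1+\dots+\wt T_i,\\
\ve_j(\bT)&=\max_{1\le i\le m}\left\{\ve_j(T_i)-\gamma^{i-1}_j+\gamma^{i-1}_{j+1}\right\},
\end{align*}
where weights are padded with zeros and $\ve_j(T_i)$ is extended to $j\ge n_i$ by \eqref{eq:extend}. Let $\ve(\bT)$ be the partition with $\ve_j(\bT)$ columns of height $j$. Our main result is the following (Theorem \ref{thm:main} and Corollary \ref{cor:theta}).

\begin{thm}\label{thm:intro}
For every $\theta$-group of classical type and every $\nu$, we have
\[
E_\nu(t)=\sum_{\bT\in D(\nu)}t^{\deg\bT},
\]
where $D(\nu)$ is the finite set of tuples of tableaux in Definition \ref{df:dist}. For a cyclic quiver, $D(\nu)$ consists of the $\bT$ such that $\gamma^m=0$ and $\ve(\bT)+\gamma^i$ has at most $\min\{n_i,n_{i+1}\}$ parts for all $i$, and
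\[
\deg\bT=m\,|\ve(\bT)|-\sum_{i=1}^m i\,|\nu^i|.
\]
\end{thm}

The main idea comes from \cite{JK} and its predecessor \cite{LL}. There a branching multiplicity is written as a number of pairs consisting of a tableau and a partition, and the correction needed outside the stable range is a flag condition on the tableau alone. For a fixed tableau, the partition then runs over a translate of a free monoid, which accounts for the invariants. A separation of this kind is also used in \cite{Fr,FH}. We carry it out at each vertex of a quiver and glue the results along the arrows. Two points require care. The vertices have different dimensions, and the connected group $G_0$ may have more invariants than a product of full orthogonal groups.

We also lift the counting argument to the modules of covariants. As a consequence, the freeness theorem and the formula for $E_\nu(t)$ both extend to the subvarieties of $\g_1$ obtained by bounding the rank of each arrow.

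In Section \ref{sec:prelim} we recall the flagged branching rules and the description of classical $\theta$-groups by quivers. In Section \ref{sec:vertex} we attach a set of tableaux to each vertex. Section \ref{sec:main} contains the main theorem, its consequences and an example. The proof is given in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and crystals}
Let $\Z_+$ be the set of non-negative integers, $\cP$ the set of partitions, and $\cP_n$ the set of $\la\in\cP$ of length $\ell(\la)\le n$. We write $\cP^{(2)}$ and $\cP^{(1,1)}$ for the partitions with even rows and with even columns, respectively, and $\la'$ for the conjugate of $\la$. For a finitely supported integer sequence $\gamma$, put
\[
\gap{\gamma}_j=\gamma_j-\gamma_{j+1}\quad(j\ge1),\qquad |\gamma|=\sum_j\gamma_j.
\]
Then $\gamma=\sum_j\gap{\gamma}_j\varpi_j$, where $\varpi_j=(1^j)$. Note that $\gamma\in\cP$ if and only if all $\gap{\gamma}_j\geq0$, and that a partition $\gamma$ lies in $\cP_n$ if and only if $\gap\gamma_j=0$ for $j>n$.

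Let $T$ be a semistandard tableau of straight or skew shape with entries at most $n$. Read its columns from right to left, each from top to bottom. For $j<n$, replace $j$ by $+$ and $j+1$ by $-$, delete the other letters, and cancel adjacent pairs $+-$ as long as possible. The numbers of remaining signs $-$ and $+$ are denoted by $\ve_j(T)$ and $\varphi_j(T)$.

The weight $\wt T$ is the content of $T$, with one exception. For a dominant weight $\nu\in\Z^n$ of ${\rm GL}_n$, we let $B(\nu)$ be the set of tableaux of shape $\nu-\nu_n\varpi_n$ with entries at most $n$, and we add $\nu_n\varpi_n$ to the content. In all cases we set
\begin{equation}\label{eq:extend}
\begin{gathered}
\ve_n(T)=\max\{0,-(\wt T)_n\},\qquad \varphi_n(T)=\max\{0,(\wt T)_n\},\\
\ve_j(T)=\varphi_j(T)=0\quad(j>n).
\end{gathered}
\end{equation}
Then $\ve(T)=\sum_j\ve_j(T)\varpi_j$ and $\varphi(T)=\sum_j\varphi_j(T)\varpi_j$ lie in $\cP_n$, and
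\[
\wt T=\varphi(T)-\ve(T).
\]

\subsection{Flagged branching rules}
Let $\bS^\la$ denote the Schur functor, and let $\mu^\pi$ be the $180^\circ$ rotation of the diagram of $\mu$. The irreducible ${\rm O}_N$-modules $V^\mu_{{\rm O}_N}$ are indexed by the partitions $\mu$ with $\mu_1'+\mu_2'\le N$. The irreducible ${\rm Sp}_N$-modules $V^\mu_{{\rm Sp}_N}$ are indexed by $\cP_{N/2}$.

Let $U$ be a semistandard tableau of shape $\mu^\pi$ with entries at most $N$. Let $\sigma_1>\dots>\sigma_p$ be its rightmost column and $\tau_1>\dots>\tau_q$ the next column. We call $U$ {\em symplectically flagged} if $\sigma_i+2i\le N+1$ for all $i$. In the orthogonal case, put
\[
m_i=\begin{cases}\min\{N-\sigma_i+1,\,2i-1\},&\text{if $i\le N-p$},\\
\min\{N-\sigma_i+1,\,N-p+i\},&\text{if $i>N-p$},\end{cases}
\]
and let $c_j$ be the $j$-th smallest element of $\{j+1,\dots,N\}\setminus\{m_{j+1},\dots,m_p\}$. We call $U$ {\em orthogonally flagged} if $\tau_j+c_j\le N+1$ for $1\le j\le q$.

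\begin{thm}[{\cite[Section 4.2]{JK}}; see also \cite{LL} for ${\rm Sp}_N$]\label{thm:JK}
Let $\la\in\cP_N$. The multiplicity of $V^\mu_{{\rm O}_N}$ in $\bS^\la\C^N$ is the number of pairs $(\delta,U)$ such that $\delta\in\cP_N\cap\cP^{(2)}$, the tableau $U$ of shape $\mu^\pi$ is orthogonally flagged, and
\begin{equation}\label{eq:LR}
\la=\delta+\wt U,\qquad \ve_j(U)\le\gap\delta_j\quad(j<N).
\end{equation}
The same holds for $V^\mu_{{\rm Sp}_N}$, with $\delta\in\cP_N\cap\cP^{(1,1)}$ and $U$ symplectically flagged.
\end{thm}

\subsection{Cycles and chains}
In the following definition $n_i=\dim V_i$, which may be zero.

\begin{df}\label{df:quiver}
(1) A {\em cycle} has inner vertices $1,\dots,k$, where $k\ge1$, and groups $G_i={\rm GL}(V_i)$. Its arrows are $L_i=\Hom(V_i,V_{i+1})$ for $1\le i\le k$, where $V_{k+1}=V_1$.

(2) A {\em chain} has inner vertices $1,\dots,k$, where $k\ge 0$, with groups $G_i={\rm GL}(V_i)$, and two {\em ends} $0$ and $k+1$. Each end $i$ has one of the types ${\rm SO}$, ${\rm Sp}$, $S^2$, $\Lambda^2$. For the first two types, it carries a space $V_i$ with a non-degenerate symmetric or skew form, and $G_i={\rm SO}(V_i)$ or ${\rm Sp}(V_i)$. For the last two, we put $G_i=1$ and $n_i=\infty$. If $k=0$, at least one end has type ${\rm SO}$ or ${\rm Sp}$.

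The arrows of a chain are $L_i=\Hom(V_i,V_{i+1})$ for $0\le i\le k$, with two exceptions. If the end $0$ has type $S^2$ or $\Lambda^2$, then $L_0=S^2V_1$ or $\Lambda^2V_1$. If the end $k+1$ has such a type, then $L_k=S^2V_k^*$ or $\Lambda^2V_k^*$.

In both cases $G=\prod_iG_i$ acts on $X=\bigoplus_iL_i$. We put $s_i=2$ for the exceptional arrows and $s_i=1$ for the others.
\end{df}

\begin{prop}[{\cite[Section 7]{Vi}}]\label{prop:Vinberg}
For a $\theta$-group of classical type, there is a cycle or a chain such that $X$ is the sum of $\g_1$ and a trivial summand of dimension at most one, and $G$ and $G_0$ have the same image in ${\rm GL}(X)$.
\end{prop}

We recall how these quivers arise. If $\theta={\rm Ad}(s)$ on $\mathfrak{sl}(V)$, then the eigenspaces of $s$ form a cycle with $k=m$. In the other cases there are a non-degenerate bilinear form on $V$ and an isometry $s$. We have $\theta={\rm Ad}(s)$ for $\mathfrak{so}(V)$ and $\mathfrak{sp}(V)$, and $\theta^2={\rm Ad}(s)$ for an outer automorphism of $\mathfrak{sl}(V)$. The form pairs the eigenspaces for $a$ and $a^{-1}$, and thus defines a reflection of the cycle of eigenspaces. The quotient is a chain. A fixed vertex gives an end of type ${\rm SO}$ or ${\rm Sp}$, and a fixed arrow gives an end of type $S^2$ or $\Lambda^2$.

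We shall use the multiplicity-free decompositions (see \cite{Ho})
\begin{equation}\label{eq:Cauchy}
\begin{gathered}
\C[\Hom(V,W)]=\bigoplus_{\la}\bS^\la V\otimes\bS^\la W^*,\\
\C[S^2V^*]=\bigoplus_{\la\in\cP^{(2)}}\bS^\la V,\qquad
\C[\Lambda^2V^*]=\bigoplus_{\la\in\cP^{(1,1)}}\bS^\la V.
\end{gathered}
\end{equation}
The highest weight vectors are monomials in the leading principal minors, or in the leading principal Pfaffians in the last case. The component $\C[L_i]_\la$ has degree $|\la|/s_i$. It vanishes on the elements of rank at most $r$ if and only if $\ell(\la)>r$.

Choose integers $0\le r_i\le\min\{n_i,n_{i+1}\}$, one for each arrow, and let
\[
R=\C[X_{\bf r}],\qquad X_{\bf r}=\{\,(x_i)\in X\mid \operatorname{rank}x_i\le r_i\text{ for all $i$}\,\}.
\]
The largest choice of the $r_i$ gives $X_{\bf r}=X$. By \eqref{eq:Cauchy}, we have $R=\bigoplus_{\bla}R_{\bla}$, where $\bla=(\la^i)$ assigns a partition $\la^i\in\cP_{r_i}$ to each arrow and $R_{\bla}=\bigotimes_i\C[L_i]_{\la^i}$. For a cycle we put $\la^0=\la^k$. Collecting the factors by vertices, we get
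\begin{equation}\label{eq:W}
R_{\bla}\cong\bigotimes_iW_i(\bla),\qquad W_i(\bla)=\bS^{\la^i}V_i\otimes\bS^{\la^{i-1}}V_i^*\quad(1\le i\le k).
\end{equation}
At an end $i$, let $\la$ be the partition on the adjacent arrow. Then $W_i(\bla)=\bS^\la V_i$ for the types ${\rm SO}$ and ${\rm Sp}$, where $V_i^*$ is identified with $V_i$. For the type $S^2$ (resp. $\Lambda^2$), the space $W_i(\bla)$ is $\C$ if $\la\in\cP^{(2)}$ (resp. $\la\in\cP^{(1,1)}$), and is zero otherwise.

\section{Tableaux at a vertex}\label{sec:vertex}
In this section we express the multiplicities in each factor of \eqref{eq:W} in terms of a finite set of tableaux and a free monoid.

\subsection{Inner vertices}

\begin{lem}\label{lem:inner}
Let $\la,\la^-\in\cP_n$, and let $\nu$ be a dominant weight of ${\rm GL}_n$. The multiplicity of $V^\nu$ in $\bS^\la\C^n\otimes\bS^{\la^-}(\C^n)^*$ is the number of $T\in B(\nu)$ such that
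\[
\la=\varphi(T)+\kappa,\qquad\la^-=\ve(T)+\kappa\qquad\text{for some $\kappa\in\cP_n$}.
\]
\end{lem}
\begin{proof}
This is the multiplicity of $\bS^\la\C^n$ in $\bS^{\la^-}\C^n\otimes V^\nu$. By the Littlewood--Richardson rule in crystal form \cite{Ka}, it counts the $T\in B(\nu)$ with $\la=\la^-+\wt T$ and $\ve_j(T)\le\gap{\la^-}_j$ for $j<n$. The inequality for $j=n$ then holds automatically by \eqref{eq:extend}, since $\la_n\geq 0$ and $\la^-_n\ge0$. We take $\kappa=\la^--\ve(T)$.
\end{proof}

\subsection{Ends}

\begin{df}\label{df:end}
To an end we attach a sequence of {\em periods} $e=(e_j)_{j\ge1}$ and the free monoid $M(e)=\sum_j\Z_+e_j\varpi_j$. To an irreducible module $V^\nu$ of its group we attach a finite set $B(\nu)$ and a map $a:B(\nu)\to\cP$.
\begin{itemize}
\item[(1)] For ${\rm SO}_N$, let $e_j=2$ for $j<N$, $e_N=1$, and $e_j=0$ for $j>N$. The set $B(\nu)$ consists of the orthogonally flagged tableaux $U$ {\em with no entry $N$}, of any shape $\mu^\pi$ such that $V^\mu_{{\rm O}_N}$ contains $V^\nu$. There are at most two such $\mu$. We put
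\[
a(U)=\varphi(U)+\sum_{j\,:\,\ve_j(U)\text{ odd}}\varpi_j.
\]
\item[(2)] For ${\rm Sp}_N$, let $e_j=1$ for even $j\le N$, and $e_j=0$ otherwise. The set $B(\nu)$ consists of the symplectically flagged $U$ of shape $\nu^\pi$ with $\ve_j(U)=0$ for all odd $j$. We put $a(U)=\varphi(U)$.
\item[(3)] For $S^2$, let $e_j=2$ for all $j$. For $\Lambda^2$, let $e_j=1$ for even $j$ and $e_j=0$ for odd $j$. In both cases $\nu=0$, $B(0)=\{\emptyset\}$ and $a(\emptyset)=0$.
\end{itemize}
\end{df}

\begin{prop}\label{prop:end}
Let $i$ be an end, and let $\la$ be the partition on the adjacent arrow. The multiplicity of $V^\nu$ in $W_i(\bla)$ is the number of $U\in B(\nu)$ with $\la\in a(U)+M(e)$.
\end{prop}
\begin{proof}
For the types $S^2$ and $\Lambda^2$, the monoid $M(e)$ is $\cP^{(2)}$ and $\cP^{(1,1)}$, respectively, and there is nothing to prove.

For ${\rm Sp}_N$, we have $M(e)=\cP_N\cap\cP^{(1,1)}$. A symplectically flagged $U$ has no entry $N$, since its largest entry $\sigma_1$ is at most $N-1$. For $\delta\in M(e)$, the inequalities in \eqref{eq:LR} say that $\ve_j(U)=0$ for odd $j$ and that $\delta-\ve(U)\in M(e)$. Since $\la=\varphi(U)+(\delta-\ve(U))$, the claim follows from Theorem \ref{thm:JK}.

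For ${\rm SO}_N$, we may replace $\la$ by $\la-\la_N\varpi_N$. This does not change the restriction of $\bS^\la\C^N$ to ${\rm SO}_N$. It does not change the condition $\la\in a(U)+M(e)$ either, because $a(U)_N=0$ and $e_N=1$. So assume that $\la_N=0$. Each $V^\mu_{{\rm O}_N}$ is multiplicity-free over ${\rm SO}_N$, so we must add the multiplicities in Theorem \ref{thm:JK} over all $\mu$ for which $V^\mu_{{\rm O}_N}$ contains $V^\nu$.

The equation $\la=\delta+\wt U$ forces $\delta_N=0$, and it forces $U$ to have no entry $N$. The remaining conditions say that, for each $j<N$, the number
\[
\gap\delta_j=\gap\la_j-\varphi_j(U)+\ve_j(U)
\]
is even and at least $\ve_j(U)$. This is equivalent to $\gap\la_j\in\gap{a(U)}_j+2\Z_+$.
\end{proof}

\begin{ex}\label{ex:SO3}
Let $V^\nu$ be the five-dimensional ${\rm SO}_3$-module. Then $\mu=(2)$ or $(2,1)$, and $B(\nu)$ has the following five elements.
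\[
\begin{array}{c|ccccc}
U&1\,1&1\,2&2\,2&\begin{smallmatrix}&1\\1&2\end{smallmatrix}&\begin{smallmatrix}&1\\2&2\end{smallmatrix}\\[3pt]\hline
a(U)&2\varpi_1&2\varpi_1+\varpi_2&2\varpi_2&\varpi_1+\varpi_2&\varpi_1+2\varpi_2
\end{array}
\]
\end{ex}

\section{Generalized exponents}\label{sec:main}

\subsection{Distinguished tuples}
Fix a cycle or a chain, rank bounds $r_i$, and an irreducible $G$-module $V^\nu=\bigotimes_iV^{\nu^i}$. Let $\bT=(T_i)\in\prod_iB(\nu^i)$, where $i$ runs over all vertices. Put
\begin{equation}\label{eq:gamma}
\begin{gathered}
\gamma^i=\wt T_1+\dots+\wt T_i\quad(0\le i\le k),\\
\ve_j(\bT)=\max_{1\le i\le k}\left\{\ve_j(T_i)-\gap{\gamma^{i-1}}_j\right\},
\end{gathered}
\end{equation}
where $\ve_j(\bT)=0$ if $k=0$. For a chain, let $e$ and $e'$ be the periods of the ends $0$ and $k+1$, and put
\[
\alpha=a(T_0),\qquad\beta=a(T_{k+1})-\gamma^k.
\]
For a cycle, put $\alpha=\beta=0$ and $e_j=e'_j=1$ for all $j$. Let
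\begin{equation}\label{eq:y}
y_j=\max\left\{\ve_j(\bT),\gap\alpha_j,\gap\beta_j\right\}.
\end{equation}
Set $x_j=y_j+1$ if $e_j=2$ and $y_j-\gap\alpha_j$ is odd, or if $e'_j=2$ and $y_j-\gap\beta_j$ is odd. Set $x_j=y_j$ otherwise. Finally, define $\la(\bT)=\sum_jx_j\varpi_j$.

\begin{df}\label{df:dist}
We call $\bT$ {\em distinguished} if $\la=\la(\bT)$ satisfies the following:
\begin{itemize}
\item[(D1)] $\gap{\la+\gamma^i}_j=0$ for every arrow $i$ and every $j>r_i$;
\item[(D2)] $\la\in(\alpha+M(e))\cap(\beta+M(e'))$ for a chain, and $\gamma^k=0$ for a cycle.
\end{itemize}
We write $D(\nu)$ for the set of distinguished tuples, and put
\[
\deg\bT=\sum_i\frac{|\la(\bT)+\gamma^i|}{s_i},
\]
where $i$ runs over the arrows.
\end{df}

We also need the numbers
\[
d_j=\begin{cases}\max\{e_j,e_j'\},&\text{if $e_je_j'\neq0$ and $j\le r_i$ for all arrows $i$},\\0,&\text{otherwise},\end{cases}
\]
which depend neither on $\nu$ nor on $\bT$. The next theorem is proved in Section \ref{sec:proof}.

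\begin{thm}\label{thm:main}
Let $R=\C[X_{\bf r}]$ for a cycle or a chain with any rank bounds.
\begin{itemize}
\item[(1)] The ring $R^G$ is a polynomial ring. It has one generator $F_j$, of degree $jd_j\sum_is_i^{-1}$, for each $j$ with $d_j>0$.
\item[(2)] For every $\nu$, the $R^G$-module $\Hom_G(V^\nu,R)$ is free. It has a homogeneous basis $\{\,w_\bT\mid\bT\in D(\nu)\,\}$ in which $w_\bT$ has degree $\deg\bT$.
\end{itemize}
In particular, the graded multiplicity of $V^\nu$ in $R/R^G_+R$ is $\sum_{\bT\in D(\nu)}t^{\deg\bT}$, where $R^G_+$ denotes the invariants without constant term.
\end{thm}

\subsection{Application to $\theta$-groups}

\begin{cor}\label{cor:theta}
Theorem \ref{thm:intro} holds, with $r_i=\min\{n_i,n_{i+1}\}$ in Definition \ref{df:dist}.
\end{cor}
\begin{proof}
As a graded module, $\mathcal H$ is the quotient of $\C[\g_1]$ by the ideal generated by the invariants of positive degree. This quotient is unchanged when a trivial summand is added to $\g_1$. So the first assertion follows from Proposition \ref{prop:Vinberg} and Theorem \ref{thm:main}.

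For a cycle, we have $k=m$ and $\la(\bT)=\ve(\bT)$. If $\gamma^k=0$, then $\sum_i|\nu^i|=0$, and
\[
\sum_{i=1}^k|\gamma^i|=\sum_{i=1}^k(k+1-i)|\nu^i|=-\sum_{i=1}^ki\,|\nu^i|.
\]
This gives the stated formula for $\deg\bT$.
\end{proof}

For a cycle with one vertex we recover the formula of \cite{LLT} for the Kostka--Foulkes polynomial,
\begin{equation}\label{eq:LLT}
K_{\kappa0}(t)=\sum_{T\in B(\kappa),\ \wt T=0}t^{|\ve(T)|}.
\end{equation}
For some $\nu$, the multiplicities for longer cycles reduce to these polynomials.

\begin{cor}
Suppose that a cycle has $n_1=\dots=n_k=n$, and that $\nu^1,\dots,\nu^{k-1}$ are partitions. Then
\[
E_\nu(t)=t^{-\sum_ii|\nu^i|}\sum_\kappa\left[V^{\nu^1}\otimes\dots\otimes V^{\nu^k}:V^\kappa\right]K_{\kappa0}(t^k),
\]
where the multiplicities are taken for ${\rm GL}_n$.
\end{cor}
\begin{proof}
The set $D(\nu)$ consists of all $\bT$ with $\gamma^k=0$. For such a tuple, $\gamma^i_n\ge0$ for all $i$, and hence $\ve_n(\bT)=\max_{0\le i\le k}\{-\gamma^i_n\}=0$. For $j<n$, formula \eqref{eq:gamma} is the tensor product rule for $\ve_j(T_1\otimes\dots\otimes T_k)$. We decompose $B(\nu^1)\otimes\dots\otimes B(\nu^k)$ into connected components and apply \eqref{eq:LLT}.
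\end{proof}

\begin{ex}
Let $\g=\mathfrak{so}_7$, and let $\theta$ have order three, with eigenspaces of dimensions $3,2,2$ on $\C^7$. This is a chain with $k=1$ and ends of types ${\rm SO}$ and $\Lambda^2$. We have
\[
G={\rm SO}_3\times{\rm GL}_2,\qquad X=\Hom(\C^3,\C^2)\oplus\Lambda^2(\C^2)^*.
\]
The only non-zero $d_j$ is $d_2=2$, so the invariants are generated by one element of degree $6$.

Let $\nu^0$ be as in Example \ref{ex:SO3}, and let $\nu^1=(1,-1)$. Since $e'_1=0$, condition (D2) requires $x_1=\gap\beta_1=\ve_1(T_1)-\varphi_1(T_1)$. As $x_1\ge\ve_1(T_1)$, this forces $T_1=2\,2$, of weight $(-1,1)$, and $x_1=2$. Then $\gap{a(T_0)}_1$ must be $0$ or $2$, which leaves three tuples.
\[
\begin{array}{c|ccc}
T_0&1\,1&1\,2&2\,2\\\hline
\la(\bT)&(2,0)&(3,1)&(4,2)\\
\la(\bT)+\gamma^1&(1,1)&(2,2)&(3,3)\\
\deg\bT&3&6&9
\end{array}
\]
Hence $E_\nu(t)=t^3+t^6+t^9$.
\end{ex}

\begin{rem}
The adjoint representation of $\mathfrak{so}_N$ is the chain with $k=0$ and ends of types ${\rm SO}$ and $\Lambda^2$. In this case
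\[
E_\nu(t)=\sum_Ut^{|a(U)|/2},
\]
where $U$ runs over the elements of $B(\nu)$ with $\gap{a(U)}_j=0$ for all odd $j$. The formula in \cite[Section 5]{JK} for even $N$ has a denominator $1+t^{N/2}$, which is due to the Pfaffian. Here it is removed by the condition in Definition \ref{df:end}(1) that $U$ has no entry $N$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Outline}
The argument has three steps.
\begin{itemize}
\item[(1)] At each vertex, we form an algebra from the factors $W_i(\bla)$. We show that its covariants are free modules, with bases indexed by the tableaux of Section \ref{sec:vertex} (Proposition \ref{prop:local}).
\item[(2)] For a fixed tuple $\bT$, we find all ways of labelling the arrows by compatible partitions (Lemma \ref{lem:sol}).
\item[(3)] We compare the product in $R$ with the products at the vertices by means of a filtration by highest weights, as in \cite{Po}.
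\end{itemize}

\subsection{Freeness at a vertex}
For a space $V$ of dimension $N$, let $A(V)=\bigoplus_{\la\in\cP_N}\bS^\la V$, with the Cartan product. This is the coordinate ring of the multicone
\[
Y=\{\,(z_j\,v_1\wedge\dots\wedge v_j)_{1\le j\le N}\mid z_j\in\C,\ v_1,\dots,v_N\text{ a basis of }V^*\,\},
\]
and it is Cohen--Macaulay \cite{KeR}. For $J\subset\{1,\dots,N\}$, let $Y_J$ be the stratum on which $z_j\neq0$ exactly for $j\in J$. It is a torus bundle of rank $|J|$ over a partial flag variety, so
\begin{equation}\label{eq:codim}
\operatorname{codim}_YY_J\ge N-|J|.
\end{equation}

We attach to each vertex $i$ a multigraded $G_i$-algebra $A_i$ and a family of invariants $f_{i,j}$.
\begin{itemize}
\item At an inner vertex, $A_i=A(V_i)\otimes A(V_i^*)$. For $j\le n_i$, the invariant $f_{i,j}$ is the canonical element of $\Lambda^jV_i\otimes\Lambda^jV_i^*$, of multidegree $(\varpi_j,\varpi_j)$.
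\item At an end of type ${\rm SO}$ or ${\rm Sp}$, $A_i=A(V_i)$. There is an invariant $f_{i,j}$ of multidegree $e_j\varpi_j$ for each non-zero period $e_j$ of this end. For ${\rm SO}_N$, it is the Gram determinant of $v_1\wedge\dots\wedge v_j$ if $j<N$, and the volume form if $j=N$. For ${\rm Sp}_N$, it is the Pfaffian of the Gram matrix.
\item At an end of type $S^2$ or $\Lambda^2$, $A_i$ is the monoid algebra of $M(e)$, with generators $f_{i,j}$ of multidegree $e_j\varpi_j$.
\end{itemize}
In each case, the spaces $W_i(\bla)$ are homogeneous components of $A_i$.

\begin{lem}\label{lem:free}
The $f_{i,j}$ are algebraically independent, and $A_i$ is a free module over the ring $C_i$ which they generate.
\end{lem}
\begin{proof}
This is clear for the types $S^2$ and $\Lambda^2$. In the other cases $A_i$ is positively graded and Cohen--Macaulay. Let $I$ be the set of indices $j$ for which $f_{i,j}$ is defined. It suffices to show that the common zero set of the $f_{i,j}$ has codimension at least $|I|$. They then form a regular sequence, and the lemma follows.

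Consider a stratum $Y_J$, or a stratum $Y_J\times Y_{J'}$ at an inner vertex. Let $I'=I\cap J$, or $I'=J\cap J'$, respectively. By \eqref{eq:codim}, the stratum has codimension at least $|I\setminus I'|$. So it is enough to show that the $f_{i,j}$ with $j\in I'$ cut out a subset of codimension at least $|I'|$ in the stratum.

We pull these functions back to the space of bases $(v_a)$, or of pairs of bases $(v_a),(v'_a)$, together with the non-zero scalars. The map to the stratum is an orbit map, so it is smooth and surjective. Let $Z=(Z_{ab})$ be the Gram matrix $((v_a,v_b))$, or the matrix $(\langle v_a,v'_b\rangle)$ at an inner vertex. Then $Z$ defines a smooth surjection onto the invertible symmetric, skew or arbitrary matrices. The function $f_{i,j}$ vanishes exactly where the leading principal $j\times j$ minor of $Z$ does, or the corresponding Pfaffian in the skew case.

Give the variable $Z_{ab}$ the weight $(a-b)^2$. By the rearrangement inequality, the unique term of largest weight in this minor or Pfaffian is the antidiagonal one. It involves only variables with $a+b=j+1$. These initial terms are pairwise coprime for different $j$, so the minors or Pfaffians form a regular sequence. Hence those with $j\in I'$ cut out a subset of codimension at least $|I'|$, as required.
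\end{proof}

\begin{prop}\label{prop:local}
The $C_i$-module $\Hom_{G_i}(V^{\nu^i},A_i)$ has a homogeneous basis $\{\,u_T\mid T\in B(\nu^i)\,\}$. The multidegree of $u_T$ is $(\varphi(T),\ve(T))$ at an inner vertex, and $a(T)$ at an end.
\end{prop}
\begin{proof}
The ring $C_i$ consists of invariants, so this module is a multigraded direct summand of $A_i$. By Lemma \ref{lem:free} it is projective, and therefore it has a homogeneous basis. The number of basis elements in each multidegree is determined by the Hilbert series, which is given by Lemma \ref{lem:inner} and Proposition \ref{prop:end}.
\end{proof}

\subsection{Gluing along the arrows}
Let $\bT\in\prod_iB(\nu^i)$. We say that a finitely supported integer sequence $\la$ is a {\em solution} for $\bT$ if it satisfies (D1), (D2) and
\begin{equation}\label{eq:lower}
\la+\gamma^{i-1}-\ve(T_i)\in\cP\qquad(1\le i\le k).
\end{equation}
Let $\Lambda=\sum_j\Z_+d_j\varpi_j$.

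\begin{lem}\label{lem:sol}
The tuple $\bT$ has a solution if and only if it is distinguished. In this case, the set of solutions is $\la(\bT)+\Lambda$.
\end{lem}
\begin{proof}
For a cycle we may assume that $\gamma^k=0$. The conditions on $\la$ then separate into conditions on the individual coordinates $x=\gap\la_j$:
\begin{itemize}
\item[(i)] $x\ge\ve_j(\bT)$;
\item[(ii)] $x\in\gap\alpha_j+e_j\Z_+$ and $x\in\gap\beta_j+e'_j\Z_+$;
\item[(iii)] $x=-\gap{\gamma^i}_j$ for every arrow $i$ with $j>r_i$.
\end{itemize}
For a cycle, (ii) follows from (i). Conditions (i) and (ii) imply $x\ge y_j$, where $y_j$ is given by \eqref{eq:y}. We also have
\begin{equation}\label{eq:ybound}
y_j\ge-\gap{\gamma^i}_j\qquad(0\le i\le k).
\end{equation}
For $i=0$, this holds because $\gap\alpha_j\ge0$. For $i\geq1$, it follows from the identity $\ve_j(T_i)-\gap{\gamma^{i-1}}_j=\varphi_j(T_i)-\gap{\gamma^i}_j$.

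Suppose that (i)--(iii) hold for some $x$. We claim that the set of all such $x$ is $x_j+d_j\Z_+$.

{\em Case 1: $d_j=0$.} One of the conditions (ii), (iii) is an equation. By \eqref{eq:y} and \eqref{eq:ybound}, it sets $x$ equal to a number which is at most $y_j$. Hence $x=y_j$. In particular $y_j$ satisfies (ii), and so $x_j=y_j$.

{\em Case 2: $d_j>0$.} Condition (iii) is empty. The other two say that $x\ge y_j$ and that $x$ satisfies two congruences, with moduli $e_j,e_j'\in\{1,2\}$. These are compatible by assumption. So the least solution is $x_j$, and the solutions form a progression with difference $d_j$.

This proves the claim. Thus, if $\bT$ has a solution, its set of solutions is $\la(\bT)+\Lambda$, and $\bT$ is distinguished. Conversely, $\la(\bT)$ always satisfies (i), so it is a solution whenever $\bT$ is distinguished.
\end{proof}

\subsection{Conclusion}
We normalize the isomorphisms \eqref{eq:Cauchy} so that monomials in the leading principal minors or Pfaffians correspond to the products of fixed highest weight vectors in the algebras $A(V)$. Then \eqref{eq:W} identifies $R_{\bla}$ with a homogeneous component of $\bigotimes_iA_i$.

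Fix an integer $n$ larger than every $\dim V_i$, and put $h(\bla)=\sum_i\sum_j(n-j)\la^i_j$. Consider the product of $R_{\bla}$ and $R_{\boldsymbol\mu}$ in $R$. Every component $R_{\boldsymbol\kappa}$ which occurs in it satisfies $\kappa^i\le\la^i+\mu^i$ in the dominance order for each $i$. Hence either $\boldsymbol\kappa=\bla+\boldsymbol\mu$ or $h(\boldsymbol\kappa)<h(\bla+\boldsymbol\mu)$. The component in $R_{\bla+\boldsymbol\mu}$ is the product taken in $\bigotimes_iA_i$. Indeed, on each arrow, both maps are equivariant projections onto the Cartan component, and they agree on the highest weight vectors.

By \eqref{eq:W} and Proposition \ref{prop:local}, the space $\Hom_G(V^\nu,R_{\bla})$ has a $\C$-basis consisting of the tensors
\[
\bigotimes_ic_i\,u_{T_i}
\]
of the correct multidegree, where $c_i$ is a monomial in the $f_{i,j}$. For a given $\bT$, the monomials $c_i$ are determined by $\bla$. They exist exactly when $\la^i=\la^0+\gamma^i$ for all $i$ and $\la^0$ is a solution for $\bT$. Here \eqref{eq:lower} is the condition at the inner vertices, (D2) is the condition at the ends or the closing of the cycle, and (D1) is the rank condition. By \eqref{eq:ybound}, every solution does give partitions $\la^i$. We denote the resulting element by $w(\bT,\la^0)$. Thus
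\begin{equation}\label{eq:basis}
\{\,w(\bT,\la)\mid\la\text{ is a solution for }\bT\,\}
\end{equation}
is a $\C$-basis of $\Hom_G(V^\nu,R)$.

For each $j$ with $d_j>0$, let $F_j=\bigotimes_if_{i,j}^{\,b_i}$. Here $b_i=d_j$ at an inner vertex, while $b_0=d_j/e_j$ and $b_{k+1}=d_j/e_j'$ at the ends. Then $F_j$ is an invariant in the component $R_{\bla}$ with all $\la^i=d_j\varpi_j$. It has the degree stated in Theorem \ref{thm:main}(1). The description of the product above gives
\begin{equation}\label{eq:triangular}
F_j\cdot w(\bT,\la)=w(\bT,\la+d_j\varpi_j)+(\text{terms with smaller $h$}).
\end{equation}

Put $w_\bT=w(\bT,\la(\bT))$ for $\bT\in D(\nu)$. This element has degree $\deg\bT$. By Lemma \ref{lem:sol}, the map
\[
(\bT,(l_j))\longmapsto\Big(\bT,\ \la(\bT)+\sum_jl_jd_j\varpi_j\Big)
\]
is a bijection from $D(\nu)\times\prod_{j\,:\,d_j>0}\Z_+$ onto the index set of \eqref{eq:basis}. By \eqref{eq:triangular}, the elements $\prod_jF_j^{l_j}\cdot w_\bT$ are related to \eqref{eq:basis} by a unitriangular matrix in each degree. So they form a $\C$-basis of $\Hom_G(V^\nu,R)$.

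For the trivial module, every $B(\nu^i)$ consists of the empty tableau alone, and $w_\bT$ is a non-zero constant. Hence the monomials in the $F_j$ form a basis of $R^G$, which proves (1). The statement for general $\nu$ is then (2). Finally,
\[
\Hom_G(V^\nu,R/R^G_+R)=\Hom_G(V^\nu,R)\big/R^G_+\Hom_G(V^\nu,R),
\]
since $G$ is reductive, and this gives the last assertion. \qed

\end{document}
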